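\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Res}{\mathrm R}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Bral}{\Br_{\mathrm{alg}}}
\newcommand{\Brs}{\Br_{\mathrm{sep}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Gscu}{G^{\mathrm{scu}}}
\newcommand{\Dinf}{\mathcal D^\infty}
\newcommand{\ov}{\overline}

\title{The defect of strong approximation in connected linear groups and their homogeneous spaces over global function fields}
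\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any smooth connected linear group over a global field $k$ of positive characteristic, and let $X$ be a homogeneous space of $G$ with smooth connected geometric stabilizers. Under the usual non-compactness hypothesis, we determine the closure of $X(k)$ in the adelic points of $X$ away from a set of places $S$. It is cut out by the algebraic Brauer classes whose evaluation is constant at the places of $S$. Neither the group nor the stabilizers need be reductive, pseudo-reductive or commutative, and the characteristic is arbitrary. Examples show that the statement fails without the non-compactness hypothesis, for connected non-smooth stabilizers, and if only Brauer classes split by a separable extension are allowed. The proof rests on a splitting theorem for extensions of simply connected groups by wound unipotent groups, and on a compactness theorem for homogeneous spaces of nilpotent groups.
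\end{abstract}

\section{Introduction}

Let $k$ be a global field of characteristic $p>0$, with set of places $\Omega$, separable closure $k_s$ and algebraic closure $\bar k$. For $S\subset\Omega$ we write the ring of ad\`eles as $\A=\A_S\times\A^S$, where $\A^S$ consists of the components outside $S$. If $X$ is a $k$-variety and $x\in X(\A)$, then $x^S$ is the image of $x$ in $X(\A^S)$, and $\ov{X(k)}$ is the closure of $X(k)$ in $X(\A^S)$. A \emph{connected group} is a smooth connected affine group. Homogeneous spaces are smooth, and are not assumed to have a rational point. Stabilizers, kernels and intersections are scheme-theoretic.

We put $\Br X=H^2(X,\Gm)$, and we denote by $\Bral X$ and $\Brs X$ the kernels of the maps to $\Br X_{\bar k}$ and to $\Br X_{k_s}$. For $B\subset\Br X$, the set $X(\A)^B$ consists of the points $(x_v)$ with $\sum_v\inv_v\alpha(x_v)=0$ for all $\alpha\in B$. It is closed and contains $X(k)$. The classes that define a condition on $X(\A^S)$ are those of
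$$B_S(X):=\{\alpha\in\Bral X:\ \alpha\text{ is constant on }X(k_v)\text{ for every }v\in S\}.$$

For a connected group $G$, let $R_u$ be its largest connected unipotent normal $k$-subgroup, and $R_s\subset R_u$ the largest split one. The derived group of the pseudo-reductive group $G/R_u$ has a simply connected cover $\Gsc=\prod_iN_i$, with $k$-pseudo-simple factors $N_i$ (see Section \ref{s:cover}). We use the usual hypothesis:
\begin{equation}\tag{NC}
\text{for each $i$, there is $v\in S$ such that $N_i(k_v)$ is not compact.}
\end{equation}
It holds automatically if $G$ is solvable or if $S$ is infinite. We shall show that $\Gsc\to G/R_u$ lifts to $G/R_s$. We put $\Gscu=G\times_{G/R_s}\Gsc$, with projection $\rho:\Gscu\to G$.

Over a number field, Demarche \cite{De} proved for finite $S$ satisfying (NC) that there is an exact sequence of groups
\begin{equation}\label{e:De}
1\to\ov{G(k)\,\rho(\Gscu(\A_S))}\to G(\A)\to(\Bral G/\Br k)^D\to\mathrm{Sha}^1(k,G)\to0,
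\end{equation}
where connected components are taken at the archimedean places. Borovoi and Demarche \cite{BD} extended the description of the closure to homogeneous spaces with connected stabilizers. Our main result treats all connected groups, and all such homogeneous spaces, over the remaining global fields.

\begin{thm}[Theorem \ref{t:main}]
Let $G$ be a connected $k$-group, and $X$ a homogeneous space of $G$ with smooth connected geometric stabilizers. Let $\emptyset\ne S\subsetneq\Omega$ be a finite or infinite set satisfying \textup{(NC)}. Then
$$\ov{X(k)}=\{x^S:\ x\in X(\A)^{B_S(X)}\}.$$
If the Cartan subgroups of $G/R_s$ are commutative, for instance if $G$ is pseudo-reductive or commutative, it suffices to use the classes whose image in $\Br X_{k_v}$ comes from $\Br k_v$ for all $v\in S$.
\end{thm}

The closest earlier results in positive characteristic are the following.
\begin{itemize}
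\item Demarche and Harari \cite{DH} treat the Hasse principle, weak approximation and strong approximation when $G$ and the stabilizers are reductive.
\item Rosengarten \cite[Theorem 1.9]{R2} treats quotients $G/H$ with $H$ commutative or pseudo-reductive, assuming that $G$ itself satisfies strong approximation and that $\mathrm{Sha}^1(k,G)$ is trivial.
\item \DJ onlagi\'c \cite{D1} treats commutative $G$, using Rosengarten's duality theorems \cite{R1}. In \cite{D2} he studies the Hasse principle and weak approximation beyond the reductive case by means of pseudo-reductive bands. The case of cofinite $S$ in our theorem overlaps with that work, which we do not use.
\item Harari and Voloch \cite{HV} show that on an affine variety the full Brauer--Manin set reduces to $X(k)$. This does not determine $\ov{X(k)}$. It does mean that, for affine $X$, the density of $X(k)$ in the projection of $X(\A)^{\Br X}$ is automatic. This is why we state an equality, using $B_S(X)$.
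\end{itemize}

For groups we also keep track of the places of $S$, as in the first three terms of \eqref{e:De}. Let $B^{\mathrm{sc}}_S(G)$ be the group of $\alpha\in\Bral G$ such that $\alpha(\rho(n)g)=\alpha(g)$ for all $v\in S$, $n\in\Gscu(k_v)$ and $g\in G(k_v)$.

\begin{thm}[Theorem \ref{t:group}]
For $G$ and $S$ as above, the closure of $\rho(\Gscu(\A_S))\,G(k)$ in $G(\A)$ is $G(\A)^{B^{\mathrm{sc}}_S(G)}$.
\end{thm}

\begin{rem}
Section \ref{s:ex} disproves three natural strengthenings.
\begin{itemize}
\item The sequence \eqref{e:De} does not carry over as a sequence of groups, and $\Bral$ cannot be replaced by $\Brs$. Both fail for a unipotent group of dimension $2$ in characteristic $2$. We do not know whether $\Brs G$ suffices for groups in odd characteristic.
\item The main theorem fails for connected stabilizers that are not smooth.
\item It fails without (NC).
\end{itemize}
We give no analogue of the last term of \eqref{e:De}.
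\end{rem}

Section \ref{s:nil} deals with homogeneous spaces of nilpotent groups, which play the part of tori in characteristic zero. Section \ref{s:cover} writes $G/R_s$ as a quotient of a semi-direct product of $\Gsc$ and a nilpotent group. The two theorems are proved in Section \ref{s:main}. There we use two ideas from Borovoi's work over number fields \cite{Bo}: passing to a torsor under an induced group, and choosing tori that are anisotropic at given places (the latter goes back to Kneser and Harder). Section \ref{s:ex} contains the counterexamples, and Section \ref{s:int} the consequences for integral and rational points.

\section{Strong approximation for nilpotent groups}\label{s:nil}

\subsection{Fibrations and duality}

\begin{lem}\label{l:fib}
Let $f:Z\to Z'$ be a smooth morphism of $k$-varieties with geometrically integral fibres, and let $S\subset\Omega$.
\begin{enumerate}
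\item[(a)] The map $Z(\A^S)\to Z'(\A^S)$ is open. A point is in its image as soon as each of its components lifts.
\item[(b)] If $Z_z(k)$ is dense in $Z_z(\A^S)$ for all $z\in Z'(k)$, then $\ov{Z(k)}=f^{-1}(\ov{Z'(k)})$.
\item[(c)] The hypothesis of \textup{(b)} holds if $S\neq\emptyset$ and these fibres are homogeneous spaces of split unipotent groups.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $Z(k_v)\to Z'(k_v)$ are open. By the Lang--Weil estimates and Hensel's lemma, a model of $f$ is surjective on $\mathcal O_v$-points for almost all $v$. This gives (a), and (b) follows. In (c) the fibres are affine spaces, by a theorem of Rosenlicht \cite[Theorem 1]{Br}.
\end{proof}

A connected unipotent group is \emph{wound} if it contains no $\Ga$. This property is preserved by separable field extensions \cite[B.3]{CGP}. We use two theorems of Oesterl\'e. If $U$ is wound, then $U(k_v)$ is compact \cite[VI, \S\S1--2]{Oe}. If $L$ is connected and solvable, then $L(\A)^1/L(k)$ is compact \cite[IV.1.3]{Oe}. Here $L(\A)^1$ is the subgroup on which all $k$-characters have idelic norm $1$, so that $L(\A)/L(\A)^1$ is a lattice.

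Let $E$ be a commutative connected group, and $\widehat E$ the fppf sheaf $\mathcal Hom(E,\Gm)$. A morphism $\psi:Z\to E$ and a class $e\in H^2(k,\widehat E)$ have a cup product $\psi\cup e\in\Br Z$, which is additive in $\psi$ and in $e$. It lies in $\Bral Z$, because fppf sheaves have no higher cohomology over $\bar k$. Summing local invariants gives a pairing between $E(\A)/E(k)$ and $H^2(k,\widehat E)$.

\begin{lem}\label{l:dual}
\begin{enumerate}
\item[(a)] Every closed subgroup of $E(\A)$ containing $E(k)$ is the annihilator of a subgroup of $H^2(k,\widehat E)$.
\item[(b)] If $H^1(k,E)=0$, a class orthogonal to $E(\A)$ is zero.
\item[(c)] A class in $H^2(k_v,\widehat E)$ orthogonal to $E(k_v)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Rosengarten \cite[\S1.2]{R1} proves (c), and the exactness of
$$E(k)_{\mathrm{pro}}\to E(\A)_{\mathrm{pro}}\to\operatorname{Hom}(H^2(k,\widehat E),\mathbf Q/\mathbf Z)\to H^1(k,E),$$
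where ``pro'' denotes profinite completion. This gives (b). It also shows that every continuous character of finite order of $E(\A)/E(k)$ comes from $H^2(k,\widehat E)$. A closed subgroup of $E(\A)/E(k)$ is an intersection of open subgroups. The quotient by an open subgroup is finitely generated by Oesterl\'e's theorem, hence residually finite. This proves (a).
\end{proof}

We call a group \emph{induced} if it is of the form $F=\Res_{k'/k}(\Gm^r)$, with $k'/k$ finite and possibly inseparable. Such a group is a rational variety, and its torsors are locally trivial for the Zariski topology.

\begin{lem}\label{l:desc}
Let $X$ be a smooth geometrically integral variety, and $X'\to X$ a torsor under an induced group $F$. Let $j:F\to E$ be a homomorphism, and $\psi:X'\to E$ a $j$-equivariant morphism.
\begin{enumerate}
\item[(a)] If $e\in H^2(k,\widehat E)$ is orthogonal to $j(F(\A))$, then $\psi\cup e$ is the pull-back of a class $\alpha_e\in\Bral X$.
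\item[(b)] Let $\Lambda\subset E(\A)$ be a subgroup and $x'\in X'(\A)$. Suppose that the image of $x'$ in $X(\A)$ is orthogonal to $\alpha_e$ for all $e$ orthogonal to $\Lambda+j(F(\A))$. Then $\psi(x')$ lies in the closure of $E(k)+\Lambda+j(F(\A))$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $j^*e=0$ by Lemma \ref{l:dual}(b). Hence, for a local section $s$ of $X'\to X$, the class $(\psi\circ s)\cup e$ does not depend on $s$. On a regular integral scheme $\Br$ is a Zariski sheaf, by the Mayer--Vietoris sequence and injectivity into the Brauer group of the function field. So these classes glue to a class $\alpha_e$, which has the required properties because it has them locally. Part (b) follows from Lemma \ref{l:dual}(a).
\end{proof}

\subsection{A rigidity property of wound groups}

Rigidity theorems for maps into wound groups are due to Rosengarten \cite{R3}, and the next lemma is close to the results of Overkamp and Suzuki on N\'eron models \cite{OS}. We prove directly the versions that we need.

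Let $Z$ be a commutative wound group killed by $p$. By a theorem of Tits (\cite[V.6.3]{Oe}, \cite[B.1]{CGP}), $Z$ is the kernel in some $\Ga^n$ of a $p$-polynomial whose principal part $\sum_ic_ix_i^{p^{m_i}}$ has no non-trivial zero in $k^n$. Fix such an embedding.

\begin{lem}\label{l:poles}
Let $K$ be the completion of the maximal unramified extension of $k_v$, and $O$ its ring of integers. For almost all $v$, the image of $Z(K)$ in $(K/O)^n$ is finite.
\end{lem}

\begin{proof}
Choose $t\in k\setminus k^p$ and $q=p^m$ with $m\ge\max(1,m_1,\dots,m_n)$, and put $q_i=q/p^{m_i}$. The additive substitution $x_i=\sum_{0\le j<q_i}t^jy_{ij}^{q_i}$ is bijective on $k$-points and on $K$-points. It sends integral $y$ to integral $x$ if $t\in O$. After renumbering the variables, the equation becomes
$$\sum_jd_jy_j^q=P(y),$$
where $P$ is a $p$-polynomial of degree at most $q/p$, and the $d_j$ are linearly independent over $k^q$. Complete them to a basis $(d_j)$ of $k$ over $k^q$. For almost all $v$, this is a basis of $O$ over $O^q$ and $P$ has integral coefficients.

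Define additive maps $\lambda_j:K\to K$ by $a=\sum_jd_j\lambda_j(a)^q$. They preserve $O$ and satisfy $\lambda_j(b^qa)=b\lambda_j(a)$. A solution $y$ satisfies $y_j=\lambda_j(P(y))$. Let $\pi$ be a uniformizer. If all $y_j$ lie in $\pi^{-r}O$ with $r\ge2$, then $P(y)\in\pi^{-q(r-1)}O$, so all $y_j$ lie in $\pi^{-(r-1)}O$. Therefore $y_j\equiv\eta_j/\pi$ modulo $O$, with $\eta_j\in\ov{\mathbf F}_p\subset O$.

Reducing $y_j=\lambda_j(P(y))$ modulo $O$ gives
$$\eta_j=\sum_l\sum_{e=1}^ma_{jle}\,\eta_l^{1/p^e},$$
with $a_{jle}\in\ov{\mathbf F}_p$ independent of $y$. So each $\eta_j^q$ equals a fixed polynomial of degree less than $q$ in the $\eta_l$. Such a system has finitely many solutions.
\end{proof}

\begin{prop}\label{p:rigid}
Let $V$ and $H$ be connected $k$-groups, with $V(k)$ Zariski dense in $V$. Let $Z$ be a torus, or a commutative wound group killed by $p$. A morphism of varieties $c:V\times H\to Z$ that is trivial on $V\times1$ and on $1\times H$ is trivial.
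\end{prop}

\begin{proof}
For a torus this is Rosenlicht's lemma on units of a product. Let $Z\subset\Ga^n$ be wound. Consider a place $v$ at which Lemma \ref{l:poles} holds and at which a fixed affine model $\mathcal H$ of $H$ is smooth with geometrically integral fibres.

Let $x\in V(k)$, and let $g\in k[H]$ be a coordinate of $c(x,\cdot)$. We claim that $g\in\mathcal O_v[\mathcal H]$. Otherwise $g=\pi^{-r}g_0$ with $r>0$ and $g_0$ integral and non-zero modulo $\pi$. By Lemma \ref{l:poles} and Hensel's lemma, the reduction of $g_0$ takes finitely many values on $\mathcal H(\ov{\mathbf F}_p)$. It is thus constant, and it vanishes at $1$, a contradiction.

Now fix $h\in H(k')$, with $k'/k$ finite separable. By the claim, the subset $c(V(k),h)$ of $k'^n$ is integral at almost all places $w$ of $k'$. It is bounded at the others, since $Z(k'_w)$ is compact. Hence it is finite. By density $c(\cdot,h)$ is constant, and therefore trivial. Finally, $H(k_s)$ is dense in $H$.
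\end{proof}

\subsection{Homogeneous spaces of nilpotent groups}

For a connected group $L$, let $L^d$ be the identity component of the Zariski closure of $L(k)$. It is smooth, its rational points are Zariski dense, and it contains every $k$-torus of $L$.

Let $Q$ be a nilpotent connected group; its maximal torus is central. Let $Y$ be a homogeneous space of $Q$ with smooth connected geometric stabilizers. We denote by $L(Y)$ the largest smooth connected subgroup of the group of $Q$-equivariant automorphisms of $Y$. It is defined by Galois descent: if $Y_{k_s}=Q/H$, then $L(Y)_{k_s}=H'/H$, where $H'$ is the largest smooth connected subgroup normalizing $H$.

For a connected subgroup $A\subset L(Y)$, the map $Y\to Y/A$ is an $A$-torsor, and $Y/A$ again has smooth connected geometric stabilizers. If $\dim Y>0$, then $L(Y)\ne1$: the last term of the lower central series of $Q$ not contained in $H$ normalizes $H$.

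\begin{prop}\label{p:compact}
Suppose that $L=L(Y)$ contains no $\Ga$. Then:
\begin{enumerate}
\item[(a)] $L^d$ is central in $L$;
\item[(b)] $L(Y/L)$ has finitely many rational points;
\item[(c)] $Y(\A)=L^d(\A)\cdot\mathcal K$ for some compact set $\mathcal K\subset Y(\A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be the maximal torus of $L$. Extensions of $\Ga$ by a torus split \cite[XVII, 6.1.1]{SGA3}, so $L/T$ is wound. By \cite[B.3.2, B.3.3]{CGP}, $L$ has a central series $L=L_0\supset\dots\supset L_r=1$ whose quotients are tori or commutative wound groups killed by $p$.

(a) If the commutator map $L^d\times L\to L$ has values in $L_i$, it has values in $L_{i+1}$ by Proposition \ref{p:rigid}. So it is trivial.

(b) We must show that $V=L(Y/L)^d$ is trivial. A finite separable extension of $k$ preserves the density of the rational points of $V$ and the properties of the $L_i$. So we may write $Y=Q/H$, $L=H'/H$ and $V=H''/H'$. For $u\in H''$ and $h\in H$, let $c(u,h)\in L$ be the class of $u^{-1}hu\in H'$. Then $c(1,h)=c(u,1)=1$.

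Suppose that $c$ has values in $L_i$. Replacing $u$ by $uh'$ with $h'\in H'$ conjugates $c(u,h)$ in $L$, which does not change its class in $L_i/L_{i+1}$. We obtain a morphism $V\times H\to L_i/L_{i+1}$, and it is trivial by Proposition \ref{p:rigid}. By induction $c=1$. Thus $H''$ normalizes $H$, so $H''=H'$.

(c) Let $Z\to Z'$ be a torsor under a connected group $M$, with $Z'(\A)$ compact. The image of $Z(k_v)$ in $Z'(k_v)$ is closed, since its complement is a union of open images of twisted torsors. By Lemma \ref{l:fib}(a), the map $Z(\A)\to Z'(\A)$ is open with closed, hence compact, image. So $Z(\A)$ is the union of the $M(\A)$-translates of a compact set.

Put $Y_1=Y/L$ and $Y_{i+1}=Y_i/L(Y_i)$. This tower ends with a point. By (b) and induction, every $L(Y_i)$ has finitely many rational points. It is therefore unipotent, and $L(Y_i)(\A)$ is compact by Oesterl\'e's theorem. The previous paragraph shows that $Y_1(\A)$ is compact, and then that $Y(\A)$ is the union of the $L(\A)$-translates of a compact set.

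It remains to see that $L(\A)/L^d(\A)$ is compact. This holds because $T(\A)L(\A)^1$ has finite index in $L(\A)$, the quotient $L(\A)^1/L(k)$ is compact, $L^d(k)$ has finite index in $L(k)$, and $T\subset L^d$.
\end{proof}

\begin{lem}\label{l:embed}
Let $A\subset L(Y)$ be a commutative connected subgroup containing the image of the maximal torus of $Q$, and let $B=Y/A$. Then $B_{\bar k}$ is an affine space. There are a commutative connected group $E\supset A$ and a closed immersion $B\subset E/A$ such that $Y$ is $A$-equivariantly isomorphic to the inverse image of $B$ in $E$.
\end{lem}

\begin{proof}
The variety $B$ is homogeneous under a unipotent group, so $B_{\bar k}$ is an affine space. The $A$-torsor $Y\to B$ is then trivial over $\bar k$, hence over a finite extension $k'$. A trivialization gives an $A$-equivariant map $Y\to\Res_{k'/k}(A_{k'})$. Choose a closed immersion $B\to\Ga^n$, and put $E=\Res_{k'/k}(A_{k'})\times\Ga^n$. The resulting equivariant map $Y\to E$ induces a closed immersion $B\to E/A$. The map $Y\to E\times_{E/A}B$ is a morphism of $A$-torsors, hence an isomorphism.
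\end{proof}

The Brauer classes coming from the factor $\Ga^n$ are of the kind used in \cite{HV}.

\begin{theo}\label{t:nil}
Suppose that $L=L(Y)$ contains no $\Ga$. Let $A$ be a commutative connected group with $L^d\subset A\subset L$, for example $A=L^d$, and embed $Y$ in $E$ by Lemma \ref{l:embed}. Let $S\ne\Omega$, and let $\Lambda\subset E(\A_S)\subset E(\A)$ be generated by the differences of points of $Y(\A_S)$. If $y\in Y(\A)$ lies in the closure of $E(k)+\Lambda$, then $y^S\in\ov{Y(k)}$.
\end{theo}

\begin{proof}
The differences of points of $B$ generate a connected subgroup $V$ of $E/A$. It is unipotent, because $(B\times B)_{\bar k}$ has only constant units. By Proposition \ref{p:compact}(c), the image $\bar\Lambda$ of $\Lambda$ in $(E/A)(\A)$ is generated by a compact subset of $V(\A)$.

Such a subset lies in a compact group. Indeed, realize $V$ by upper unitriangular matrices, and take the matrices whose $(i,j)$ entry lies in $a^{j-i}\prod_v\mathcal O_v$, for a suitable id\`ele $a$. So $\bar\Lambda$ is relatively compact.

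Write $y=\lim(e_n+\lambda_n)$ with $e_n\in E(k)$ and $\lambda_n\in\Lambda$. The images of the $e_n$ in $(E/A)(k)$ stay in a compact subset of $(E/A)(\A)$. Passing to a subsequence, we may assume that they all equal one point $b$. Now $e_n\to y^S$ in $E(\A^S)$. Looking at one place outside $S$, we find that $b\in B(k)$. Hence $e_n\in Y(k)$ for all $n$.
\end{proof}

\section{The simply connected cover of a connected linear group}\label{s:cover}

In this section $K$ is a field of characteristic $p$ with $[K:K^p]=p$. Call a $K$-group \emph{basic} if it is semisimple, simply connected and absolutely almost simple, or if it is basic exotic or basic non-reduced in the sense of \cite{CGP}. The last two types occur only for $p\le3$. Call a group \emph{simply connected} if it is a finite product of groups $N_i=\Res_{K_i/K}(N'_i)$, with $K_i/K$ finite and $N'_i$ basic over $K_i$. Such groups are perfect.

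We use the following parts of the classification of pseudo-reductive groups; see also the summary in \cite[\S2.3]{Co}.

\begin{enumerate}
\item[(P1)] \cite[10.1.4, 10.2.1]{CGP} Let $\bar G$ be pseudo-reductive. There are a central extension $N=\bar G^{\mathrm{sc}}$ of its derived group with $N$ simply connected, a (commutative) Cartan subgroup $\bar C\subset\bar G$, and an action of $\bar C$ on $N$ such that $N\rtimes\bar C\to\bar G$ is a surjective homomorphism. Its kernel is central and isomorphic to a Cartan subgroup $C_N$ of $N$.

\item[(P2)] \cite[\S\S7.3, 9.9]{CGP} Let $N'$ be basic. There are a simply connected absolutely almost simple group $N''$ over a field $K''\in\{K,K^{1/p}\}$ and a surjective homomorphism $N'\to\Res_{K''/K}(N'')$ that is bijective on $K_s$-points. If $K$ is global, it is a homeomorphism on adelic points.

\item[(P3)] \cite[\S\S7.2, 9.9]{CGP} Let $N'$ be basic and $K=K_s$. The maximal reductive quotient $J$ of $N'$ over $K^{1/p}$ is simply connected. For a suitable pinning of $J$, with simple roots $a$, the natural map $\xi:N'\to\Res_{K^{1/p}/K}(J)$ has these properties. It sends a Cartan subgroup isomorphically onto $\prod_aa^\vee(\Res_{K_a/K}\Gm)$. The group $\xi(N'(K))$ contains $u_{-a}(K_a)$. The image of $d\xi$ contains the root vectors $e_a$. Here $K_a=K$ if $N'$ is semisimple, or if $N'$ is exotic and $a$ is long, and $K_a=K^{1/p}$ otherwise.
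\end{enumerate}

Let $N$ be simply connected over $k$. By (P2) and Harder's theorem \cite{Ha}, $H^1(k,N)=1$. By (P2) and the strong approximation theorem of Margulis and Prasad \cite{Pr}, (NC) implies that $N(k)$ is dense in $N(\A^{S_0})$ for every sufficiently large finite $S_0\subset S$.

\begin{lem}\label{l:schur}
Let $K=K_s$, and let $N$ be simply connected over $K$.
\begin{enumerate}
\item[(a)] $\Lie N$ is the sum of the subspaces $(\Ad g-1)\Lie N$, for $g\in N(K)$.
\item[(b)] The abstract group $N(K)$ is perfect, and its central extensions by abelian groups of finite $p$-power exponent split.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Weil restriction changes neither the group of points nor its action on the Lie algebra, so we may take $N$ basic. Let $\ell$ be an invariant linear form on $\Lie N$. It vanishes on the non-zero weight spaces of a maximal torus. By (P3), $\ker d\xi$ has no zero weight, so $\ell$ factors through the image of $d\xi$. For $s\in K_a$, the weight zero component of $\Ad(u_{-a}(s))e_a-e_a$ is $\pm s\,da^\vee(1)$. Hence $\ell$ kills these elements. They span the zero weight space, so $\ell=0$.

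(b) By (P2), $N(K)$ is a product of perfect groups $\Gamma=N''(\kappa)$, where $N''$ is split, simply connected and almost simple, and $\kappa$ is separably closed with $[\kappa:\kappa^p]=p$. It suffices to show that $H_2(\Gamma,\mathbf Z)/p=0$. By Steinberg, Moore and Matsumoto (\cite[\S7]{St}, \cite[\S5]{Ma}), $H_2(\Gamma,\mathbf Z)$ is generated by symbols $c(a,b)$, for $a,b\in\kappa^*$, which satisfy
\begin{gather*}
c(a,1)=c(a,-a)=c(a,1-a)=0,\qquad c(a,b)=c(b^{-1},a),\\
c(a,bd^2)=c(a,b)+c(a,d^2),\qquad c(a,b)+c(a,-b^{-1})=c(a,-1).
\end{gather*}

If $p$ is odd, every element of $\kappa$ is a square. Then $c$ is bimultiplicative, and $H_2(\Gamma,\mathbf Z)$ is a quotient of $K_2(\kappa)$. But $K_2(\kappa)/p$ embeds in $\Omega^2_\kappa=0$ \cite[Theorem 2.1]{BK}.

If $p=2$, the last two relations give $c(a,d^2)=c(a,d)-c(a,d^{-1})=2c(a,d)$. So modulo $2$, the symbol depends only on the square classes of its arguments. If $a$ is not a square, then $\kappa=\kappa^2+a\kappa^2$. Up to a square, $b$ is then $1$, $-a$ or $1-ad^2$. In each case $c(a,b)$ vanishes modulo $2$.
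\end{proof}

\begin{theo}\label{t:split}
Every extension $1\to U\to P\to N\to1$ of a simply connected $K$-group $N$ by a wound unipotent group $U$ has a unique homomorphic section.
\end{theo}

\begin{proof}
Let $P'=\Dinf P$ be the last term of the derived series. It surjects onto $N$ and contains the image of any section. So we must show that $Z=P'\cap U$ is trivial, and we may assume $K=K_s$. The perfect group $P'$ is generated by tori \cite[A.2.11]{CGP}, and tori act trivially on $U$ \cite[B.4.4]{CGP}. Hence $Z$ is central in $P'$.

It follows that the morphism
$$\mu:N^{2n}\to N,\qquad(g_1,h_1,\dots,g_n,h_n)\mapsto\prod_i[g_i,h_i]$$
has a canonical lift $\tilde\mu:N^{2n}\to P'$. Since $N(K)$ is perfect, $P'(K)\to N(K)$ is onto. By Lemma \ref{l:schur}(b) it has an abstract homomorphic section $s$. On $K$-points we have $\tilde\mu=s\circ\mu$.

By Lemma \ref{l:schur}(a), for suitable $n$ and $g_i$ the map $\mu$ is smooth at $(g_1,1,\dots,g_n,1)$. Let $\mathcal V$ be its smooth locus. The scheme $\mathcal V\times_N\mathcal V$ is smooth, so its $K$-points are schematically dense, and the two pull-backs of $\tilde\mu$ to it agree. By descent, $s$ is given by a morphism on the open set $\mu(\mathcal V)$. By translation, it is given by a morphism on all of $N$. Then $P'=N\times Z$, and $Z=1$ because $P'$ is perfect.
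\end{proof}

\begin{cor}\label{c:cover}
Let $G$ be a connected $K$-group with $R_s=1$, and let $N=\Gsc$. The map $N\to G/R_u$ lifts uniquely to a homomorphism $\rho:N\to G$. For some Cartan subgroup $C$ of $G$, it extends to a central extension
$$1\to C_N\to N\rtimes C\to G\to1.$$
\end{cor}

\begin{proof}
The group $R_u$ is wound \cite[B.3.4]{CGP}. Theorem \ref{t:split} gives $\rho$, and its uniqueness even over $K_s$. Apply (P1) to $\bar G=G/R_u$, and let $C$ be the inverse image of $\bar C$. It is a Cartan subgroup, since tori centralize $R_u$. By uniqueness, $\rho$ is equivariant under $C(K_s)$, hence under $C$. The resulting homomorphism $N\rtimes C\to G$ is the base change of $N\rtimes\bar C\to\bar G$.
\end{proof}

The group $C$ is nilpotent, but in general it is not commutative.

\section{Strong approximation in homogeneous spaces}\label{s:main}

\subsection{Maximal tori of the stabilizers}

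Let $H$ be a connected group over a field $K$. For a maximal torus $T$, the group $T^1=T\cap\Dinf H$ is a maximal torus of $\Dinf H$ \cite[A.2.7]{CGP}. Over $K_s$, the Weyl group of $T$ is that of the reductive quotient of $H_{\bar K}$. It acts on $X_*(T^1)\otimes\mathbf R$ as a reflection group.

A \emph{marked torus} is a maximal $K_s$-torus together with a Weyl chamber. The group $H(K_s)$ permutes marked tori transitively, and the stabilizers are the points of Cartan subgroups. So the reflection groups attached to marked tori are canonically identified with a single pair $(W,\mathfrak a)$, on which $\mathrm{Gal}(K_s/K)$ acts. The marked tori are the $K_s$-points of a homogeneous space $M(H)$ of $H$, which is a $W$-torsor over the variety of maximal tori.

The class in $H^1(K,W)$ of the fibre over a maximal $K$-torus is the \emph{type} of that torus. For a cocycle $w$ with values in $W$, the twist $M_w(H)$ has a $K$-point if and only if $H$ has a maximal torus of type $[w]$. We call $w$ \emph{elliptic} if the $w$-twisted Galois action on $\mathfrak a$ fixes no non-zero vector.

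\begin{lem}\label{l:local}
Let $K=k_v$. Then $M_w(H)(K)\ne\emptyset$ if $w$ is elliptic, and also if $M(H)(K)\ne\emptyset$.
\end{lem}

\begin{proof}
Maximal $K$-tori of the pseudo-reductive quotient of $H$ lift to $H$, with the same type. A central extension induces a bijection on maximal tori, as does Weil restriction \cite[2.2.12, A.5.15]{CGP}. The maps in (P2) also induce bijections on maximal $K_s$-tori. Indeed, surjectivity follows from conjugacy, and injectivity from the density of the prime-to-$p$ torsion in a torus. All these correspondences respect Weyl groups, chambers and Galois actions. By (P1) and (P2), we are reduced to a simply connected semisimple group $H$ over a local field.

If $w$ is elliptic, the geometric stabilizer of $M_w(H)$ has as its canonical $K$-form an anisotropic torus $T_w$. The obstruction to dominating $M_w(H)$ by an $H$-torsor lies in $H^2(K,T_w)$ \cite{Sp}. This group vanishes by Tate--Nakayama duality, and $H$-torsors are trivial \cite{BT}.

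If $M(H)(K)\neq\emptyset$, then $H$ is quasi-split. By a theorem of Gille and Raghunathan \cite{Gi,Ra}, every class in $H^1(K,W)$ is then the type of a maximal torus.
\end{proof}

\subsection{Orbits of the simply connected cover}

\begin{lem}\label{l:torsor}
Let $X$ be a homogeneous space of $G$, let $k'/k$ be finite, and let $H$ be the stabilizer of a point $x\in X(k')$. Let $\chi:H\to J$ be a homomorphism to a connected $k'$-group, and put $F=\Res_{k'/k}(J)$. There is a $G$-equivariant $F$-torsor $X'\to X$ such that $H_{\bar k}$ acts on the fibre over $x$ through a homomorphism $H_{\bar k}\to F_{\bar k}$ with kernel contained in $\ker\chi$. Thus $X'$ is homogeneous under $G\times F$, with geometric stabilizer the graph of this homomorphism.
\end{lem}

\begin{proof}
Let $\mathcal P=(G_{k'}\times J)/H$. This is an equivariant $J$-torsor over $X_{k'}$. As $J$ is smooth, $\Res_{k'/k}(\mathcal P)$ is an $F$-torsor over $\Res_{k'/k}(X_{k'})$. Let $X'$ be its restriction to $X$. The equivariant map $X'_{k'}\to\mathcal P$ gives the assertion on the kernel.
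\end{proof}

\begin{lem}\label{l:toric}
Let $S$ be finite and non-empty, and let $N$ be simply connected with $N(k)$ dense in $N(\A^S)$. Let $Z$ be a homogeneous space of $N$ whose geometric stabilizer is a torus. Suppose that the canonical $k$-form $T$ of this torus is anisotropic at every place of $S$. Then $Z(k)$ is dense in $Z(\A^S)$.
\end{lem}

\begin{proof}
We may assume $Z(\A^S)\ne\emptyset$. Let $v\in S$. Since $\widehat T$ has no invariants over $k_v$, we have $H^2(k_v,T)=0$. For the same reason $H^1(K,\widehat T)=H^0(K,\widehat T\otimes\mathbf Q/\mathbf Z)$ for $K=k$ and $K=k_v$. So $H^1(k,\widehat T)\to H^1(k_v,\widehat T)$ is injective, and dually $H^1(k_v,T)$ surjects onto $H^1(k,\widehat T)^D$. The Poitou--Tate sequence
$$H^1(k,T)\to\bigoplus_vH^1(k_v,T)\to H^1(k,\widehat T)^D\to H^2(k,T)\to\bigoplus_vH^2(k_v,T)$$
now shows that $H^1(k,T)\to\bigoplus_{v\notin S}H^1(k_v,T)$ is surjective and that $H^2(k,T)\to\bigoplus_{v\notin S}H^2(k_v,T)$ is injective.

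By the injectivity, the class of $Z$ in $H^2(k,T)$ vanishes. So $Z$ is dominated by an $N$-torsor, which is trivial, and $Z=N/T$. By Lang's theorem, the set of $N(\A^S)$-orbits in $Z(\A^S)$ embeds in $\bigoplus_{v\notin S}H^1(k_v,T)$. Moreover $Z(k)\to H^1(k,T)$ is onto, because $H^1(k,N)=1$. Hence $Z(\A^S)=N(\A^S)Z(k)$, and the lemma follows.
\end{proof}

\begin{prop}\label{p:fibres}
Let $G$ be a connected group, and $N$ a simply connected normal subgroup with $G/N$ nilpotent. Suppose that $N(k)$ is dense in $N(\A^{S_0})$ for a finite non-empty $S_0\subset S$. Let $X$ be a homogeneous space of $G$ with smooth connected stabilizer $H\subset G_{\bar k}$, and suppose that every character of $H$ is trivial on $H\cap N_{\bar k}$. Let $Y=N\backslash X$. Then $X_y(k)$ is dense in $X_y(\A^S)$ for every $y\in Y(k)$.
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{e:T1}
T\cap N_{\bar k}=T^1
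\end{equation}
for every maximal torus $T$ of $H$. The perfect group $\Dinf H$ maps trivially to $G/N$, which gives one inclusion. For the other, $T^1$ is the common kernel in $T$ of the characters of $H$, as one sees in the reductive quotient of $H$.

Let $x\in X_y(\A^S)$. The variety $X_y$ is geometrically integral, so it has integral points at almost all places. Hence $x$ extends to a point of $X_y(\A^{S_1})$ for some finite $S_1$ with $S_0\subset S_1\subset S$. We may therefore assume that $S$ is finite.

\emph{Reduction to nilpotent stabilizers.} Let $\widetilde X$ be the variety of pairs formed by a point of $X$ and a marked torus of its stabilizer. By Galois descent, it is a homogeneous space of $G$ over $k$. Its geometric stabilizer is a Cartan subgroup $D$ of $H$. Since the stabilizers of $X$ are connected, conjugation identifies their pairs $(W,\mathfrak a)$ canonically. We obtain one such pair over $k$, and $W$ acts on $\widetilde X$ over $X$, commuting with $G$.

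The fibres of $\widetilde X\to X$ are smooth and geometrically integral. So $x_v$ lifts to $\widetilde X(k_v)$ for all $v$ outside a finite set $\Sigma\supset S$.

Consider a quasi-split semisimple $k$-group with the based root system of $H$ and its Galois action. It has the same pair $(W,\mathfrak a)$. Over each $k_v$ it has an anisotropic maximal torus \cite[\S2.4]{DB}, and its variety of maximal tori is rational \cite[XIV, 6.1]{SGA3}. By weak approximation, it has a maximal $k$-torus that is anisotropic at all $v\in\Sigma$. Let the cocycle $w$ represent the type of this torus, and let $\widetilde X_w\to X$ be the twist of $\widetilde X$. By Lemmas \ref{l:local} and \ref{l:fib}(a), $x$ lifts to $\widetilde X_w(\A^S)$. A Cartan subgroup surjects onto every nilpotent quotient, so $N\backslash\widetilde X_w=Y$.

\emph{Reduction to toric stabilizers.} Choose a point of $\widetilde X_w$ over a finite separable extension $k'$. Let $D$ be its stabilizer and $T$ the maximal torus of $D$. Embed $D/T$ in a split unipotent $k'$-group. Lemma \ref{l:torsor} gives a $G$-equivariant torsor $X_1\to\widetilde X_w$ under a split unipotent group $U$, such that the geometric stabilizer of $G$ acting on $X_1$ is $T$. The point $x$ lifts to $x_1\in X_1(\A^S)$. Put $Y_1=N\backslash X_1$.

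The fibre $(Y_1)_y$ is homogeneous under $U$, so it is an affine space. By \eqref{e:T1}, a fibre of $X_1\to Y_1$ over a rational point is a homogeneous space of $N$ with geometric stabilizer $T^1$. The marking identifies the real cocharacter space of its canonical $k$-form with $\mathfrak a$, carrying the $w$-twisted action. This form is thus anisotropic at the places of $S$, and Lemma \ref{l:toric} applies.

By Lemma \ref{l:fib}(b) for $(X_1)_y\to(Y_1)_y$, the point $x_1$ is a limit of rational points of $(X_1)_y$. Their images in $X_y$ converge to $x$.
\end{proof}

\subsection{The main theorems}

\begin{theo}\label{t:main}
Let $X$ be a homogeneous space of a connected $k$-group $G$, with smooth connected geometric stabilizers. Let $\emptyset\ne S\subsetneq\Omega$ satisfy \textup{(NC)}. Then $\ov{X(k)}$ is the projection of $X(\A)^{B_S(X)}$ to $X(\A^S)$.

If the Cartan subgroups of $G/R_s$ are commutative, then $B_S(X)$ may be replaced by its subgroup of classes whose image in $\Br X_{k_v}$ comes from $\Br k_v$ for all $v\in S$.
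\end{theo}

\begin{proof}
The set $X(\A)^{B_S(X)}$ is the product of $X(\A_S)$ and a closed subset of $X(\A^S)$, and it contains $X(k)$. This gives one inclusion. Conversely, let $x\in X(\A)^{B_S(X)}$.

\emph{Step 1: preparation of the group.} By Lemma \ref{l:fib} for $X\to R_s\backslash X$ and the functoriality of $B_S$, we may assume $R_s=1$. Let $N\rtimes C\to G$ be as in Corollary \ref{c:cover}. Its kernel is smooth and connected. So $X$ is a homogeneous space of $N\rtimes C$ with smooth connected geometric stabilizer $H$.

\emph{Step 2: the nilpotent quotient.} Choose a finite extension $k'$ over which a point of $X$ and all geometric characters of its stabilizer $H$ are defined. Apply Lemma \ref{l:torsor} to the map $H\to\Gm^r$ given by a basis of these characters. We obtain a torsor $X'\to X$ under an induced group $F$. The homogeneous space $X'$ of $(N\rtimes C)\times F$ satisfies the hypotheses of Proposition \ref{p:fibres}.

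The quotient $Y_0=N\backslash X'$ is a homogeneous space of the nilpotent group $Q=C\times F$, with smooth connected geometric stabilizers. If $L(Y_0)$ contains $\Ga$, divide by this subgroup, and repeat. We reach a homogeneous space $Y$ of $Q$ such that $L=L(Y)$ contains no $\Ga$. Let $\psi:X'\to Y$ be the projection. Proposition \ref{p:fibres} and Lemma \ref{l:fib} give
\begin{equation}\label{e:pull}
\ov{X'(k)}=\psi^{-1}(\ov{Y(k)}).
\end{equation}

\emph{Step 3: the Brauer classes.} Put $A=L^d$, and take $Y\subset E$ and $\Lambda$ as in Theorem \ref{t:nil}. The group $F$ is central in $Q$, and $F(k)$ is Zariski dense in $F$. So $F$ acts on $Y$ through a homomorphism $j:F\to A$, and $\psi:X'\to E$ is $j$-equivariant. Lift $x$ to $x'\in X'(\A)$.

Let $e\in H^2(k,\widehat E)$ be orthogonal to $\Lambda+j(F(\A))$. By the definition of $\Lambda$, the class $\psi\cup e$ is constant on $X'(k_v)$ for $v\in S$. As $X'(k_v)\to X(k_v)$ is onto, $\alpha_e\in B_S(X)$. By Lemma \ref{l:desc}, $\psi(x')$ lies in the closure of $\Delta+j(F(\A))$, where $\Delta$ is the closure of $E(k)+\Lambda$.

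The group $\Delta$ contains $j(F(k)F(\A_S))$. Since $S\ne\emptyset$, the group $F(\A)$ is compact modulo $F(k)F(\A_S)$. Hence $\Delta+j(F(\A))$ is closed. Translating $x'$ by an element of $F(\A)$, we may assume $\psi(x')\in\Delta$. Theorem \ref{t:nil} gives $\psi(x')^S\in\ov{Y(k)}$. By \eqref{e:pull} we get $x'^S\in\ov{X'(k)}$, so $x^S\in\ov{X(k)}$.

Finally, suppose that $C$ is commutative. Then $Y$ is a torsor under the commutative group $L$, and we take $A=L$ in Step 3. For $v\in S$, the class $e$ is orthogonal to $A(k_v)\subset\Lambda$. So its image in $H^2(k_v,\widehat A)$ is zero, by Lemma \ref{l:dual}(c). Over $k_v$, the map $\psi-\psi(x'_v)$ has values in $A$. Therefore $\psi\cup e$ becomes a constant class over $k_v$. Restricting to a local section of $X'\to X$, we see that $\alpha_e$ does too.
\end{proof}

\begin{theo}\label{t:group}
Let $G$ be a connected $k$-group, and let $S\neq\emptyset$ satisfy \textup{(NC)}. The closure $\Delta$ of $\rho(\Gscu(\A_S))\,G(k)$ in $G(\A)$ equals $G(\A)^{B^{\mathrm{sc}}_S(G)}$.
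\end{theo}

\begin{proof}
Reciprocity and continuity give $\Delta\subset G(\A)^{B^{\mathrm{sc}}_S(G)}$. By Lemma \ref{l:fib}, $\Gscu(\A_S)\Gscu(k)$ is dense in $\Gscu(\A)$. So $\Delta$ is the closure of $\rho(\Gscu(\A))G(k)$. In particular, it is the inverse image of the corresponding set for $G/R_s$, and we may assume $R_s=1$.

Use the notation of Corollary \ref{c:cover}. By (P3), $C_N$ becomes a product of Weil restrictions of $\Gm$ over a finite separable extension. So it embeds in an induced group $F$. Pushing out gives a central extension $1\to F\to G_1\to G\to1$. The group $N$ is a normal subgroup of $G_1$, and $Q=G_1/N$ is nilpotent. Let $j:F\to Q$ be the natural map. Apply Lemma \ref{l:embed} to $Y=Q$ and to the central subgroup $A$ generated by $j(F)$ and the maximal torus. We get $\psi:G_1\to Q\subset E$. Since $\psi$ is $N$-invariant, the classes $\alpha_e$ of Lemma \ref{l:desc} lie in $B_S^{\mathrm{sc}}(G)$.

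Let $g\in G(\A)$ be orthogonal to these classes, and lift it to $g_1\in G_1(\A)$. By Lemma \ref{l:desc} with $\Lambda=0$, we have $\psi(g_1)=\lim(e_n+j(f_n))$ with $e_n\in E(k)$ and $f_n\in F(\A)$. As $(E/A)(k)$ is discrete and closed in $(E/A)(\A)$, the points $e_n$ and $\psi(g_1)$ have the same image in $E/A$ for large $n$. Thus $e_n\in Q(k)$, and $\psi(g_1)$ is in the closure of $j(F(\A))Q(k)$.

The map $G_1(\A)\to Q(\A)$ is open, and $G_1(k)\to Q(k)$ is onto because $H^1(k,N)=1$. Hence $g_1$ is in the closure of $N(\A)F(\A)G_1(k)$, and $g\in\Delta$.
\end{proof}

\section{Three counterexamples}\label{s:ex}

We use repeatedly the following fact. If $S$ is finite and $U(\A_S)$ is compact, then $U(k)$ is discrete and closed in $U(\A^S)$.

\subsection{Classes split by a separable extension do not suffice}

Non-commutative wound groups were first constructed by Gabber. The one below is chosen so that its Picard group does not detect its centre.

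\begin{prop}
Let $p=2$. There is a wound unipotent $k$-group $G$ of dimension $2$ such that, for every finite $S$, the projection of $G(\A)^{\Brs G}$ is not contained in $\ov{G(k)}$. Moreover $\Gscu=1$, and the closed subgroup $G(k)$ of $G(\A)$ is not the kernel of a homomorphism to an abelian group.
\end{prop}

\begin{proof}
Fix $t\in k\setminus k^2$. Write $m=u+u^2$ and $\Phi(z,w)=z+tz^2+w^2$. The groups $V=\{(u,y):y^2=u+tm^2\}$ and $Z=\ker\Phi$ are wound of dimension $1$. On $V\times V$ one has the identity
$$\Phi(mu',\ uy'+yy'+tmm')=t(m^2m'+mm'^2).$$
Hence $G=\{(u,y,z,w):(u,y)\in V,\ \Phi(z,w)=tm^3\}$ is a group for the law
$$(u,y,z,w)(u',y',z',w')=(u+u',\,y+y',\,z+z'+mu',\,w+w'+uy'+yy'+tmm').$$
It is a central extension of $V$ by $Z$, and it is not commutative since $mu'\neq m'u$. So $G(\A)$ contains non-trivial commutators supported at one place. This proves the last assertion.

Let $K=k_s(V)$. We claim that the conic $\Phi(z,w)=tm^3$ has no $K$-point. Suppose that $(z,w)$ is one. Since $K^2\subset k_s(u)$, the equation gives $z\in k_s(u)$. Extend $d/dt$ to a derivation $\partial$ of $k_s(u)$ by $\partial u=m^2$. It kills $y^2$, hence all of $K^2$. Applying it to the equation gives
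$$\partial z+z^2=m^3+tm^4.$$
The right side has degree $8$ in $u$ and leading coefficient $t$. Also $\deg\partial z\le\deg z+3$. If $\deg z\le3$, the left side has degree at most $6$. If $\deg z\ge4$, its leading coefficient is a square in $k_s$. Both cases are impossible, and the claim follows.

The generic fibre of $G_{k_s}\to V_{k_s}$ is thus the complement of a point of degree $2$ in a smooth projective conic without rational points. It has trivial Picard group and only constant units. All fibres of $G\to V$ are geometrically integral, so $\Pic V_{k_s}\to\Pic G_{k_s}$ is an isomorphism. Both varieties have only constant units, so the Hochschild--Serre spectral sequence gives $\Brs V=\Brs G$.

Therefore $Z(\A)\subset G(\A)^{\Brs G}$. But $Z(\A^S)$ is uncountable, whereas $\ov{G(k)}=G(k)$.
\end{proof}

A class that becomes constant over some $k_v$ lies in $\Brs$ \cite[\S2]{D1}. So the second assertion of Theorem \ref{t:main} fails for this group.

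\subsection{Non-smooth stabilizers}

The next two examples rest on one observation.
\begin{quote}
$(*)$ Let $\alpha\in\Br X$ be constant on $X(k_{v_0})$, and let $k'/k$ be a finite extension that embeds in $k_{v_0}$. Then the pull-back of $\alpha$ along any $k'$-morphism from an affine space to $X_{k'}$ has constant evaluation at every place of $k'$.
\end{quote}
This follows from reciprocity and strong approximation for affine space, away from a place of $k'$ with completion $k_{v_0}$. As in examples of Cao, Liang and Xu \cite{CLX}, the failure takes place in one fibre over a base whose rational points are discrete.

\begin{prop}
Let $p$ be odd, $k=\mathbf F_p(t)$ and $S=\{v_0\}$, where $v_0$ is the place $t=1$. The conclusion of Theorem \ref{t:main} fails for a homogeneous space $X=G/H$, with $G$ a connected unipotent group and $H$ a connected group scheme.
\end{prop}

\begin{proof}
For $z\in\Ga^p$ put $\theta(z)=\sum_{i=0}^{p-1}t^iz_i^p$ and $\Phi(z)=\theta(z)-z_{p-1}$. The groups $Z=\ker\Phi$ and $V=\{(u,y):u=y^p+tu^p\}$ are wound. Let
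$$X=\{(P,x,z)\in V\times\Ga\times\Ga^p:\ \Phi(z)=yx^p\},\qquad P=(u,y).$$

For $b\in\Ga^p$ put $g_b(P)=(b_{i-1}u+b_iy)_{0\le i<p}$, where $b_{-1}=tb_{p-1}$. Then
$$\Phi(g_b(P))=(\theta(b)-b_{p-2})u-b_{p-1}y.$$
The groups
$$M=\{(a,b):\theta(b)=b_{p-2},\ b_{p-1}=-a^p\},\qquad V'=\{(u_0,\beta):(u_0,\beta^p)\in V\}$$
are smooth and connected, and so is $M_0=\{a=0\}\subset M$. With $\epsilon=(1,0,\dots,0)$, they act on $X$ by
$$(P,x,z)\mapsto(P,\,x+a,\,z+g_b(P)),\qquad(P,x,z)\mapsto(P+(u_0,\beta^p),\,x,\,z+\beta x\epsilon).$$
These actions commute up to the translation of $z$ by $g_b(u_0,\beta^p)-a\beta\epsilon\in Z$. So a central extension $G$ of $M\times V'$ by $Z$ acts on $X$. The action is geometrically transitive, and the stabilizer of the origin is $M_0\times\alpha_p$.

Let $\alpha\in B_S(X)$ and $v\ne v_0$. Take $r\in k^*$ close to $0$ at $v_0$ and at $v$, and put $y=t^{p-1}r^p$. The polynomial $tu^p-u+y^p$ splits over $k_{v_0}$ and has a root $u\in k_v$ close to $0$. Let $k'=k(u)$ and $P=(u,y)\in V(k')$. The fibre $X_P$ is an affine space over $k'$, with coordinates $z_0,\dots,z_{p-2},z_{p-1}-rx$. By $(*)$, $\alpha$ is constant on $X_P(k_v)$.

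Let $P$ tend to $0$ in $V(k_v)$. Since $X\to V$ is smooth and evaluation is locally constant, $\alpha$ is constant on $X_0(k_v)$, where $X_0=\Ga\times Z$. Thus $X_0(\A)\subset X(\A)^{B_S(X)}$. On the other hand, $V(k)$ and $Z(k)$ are discrete and closed in $V(\A^S)$ and $Z(\A^S)$. So $\ov{X(k)}\cap X_0(\A^S)=\A^S\times Z(k)$, which is smaller than $X_0(\A^S)$.
\end{proof}

\subsection{Compact factors}

\begin{prop}
Let $k=\mathbf F_q(t)$ with $q\equiv3\pmod4$, and let $S=\{v_0\}$ with $v_0$ of even degree. There is a semisimple group $G$, not satisfying \textup{(NC)}, such that the conclusion of Theorem \ref{t:main} fails for $X=G$.
\end{prop}

\begin{proof}
Let $D$ be a quaternion algebra ramified at $v_0$. Put $G=(\mathrm{SL}_4\times\mathrm{SL}_1(D))/\mu_4$, with $\mu_4$ embedded by $\zeta\mapsto(\zeta,\zeta^2)$. It contains $G'=\mathrm{SL}_4/\mu_2$, with quotient $\mathrm{PGL}_1(D)$. Let $g\in G'(k)$ be the image of $(1,-1)$. Over $k'=k(i)\subset k_{v_0}$, where $i^2=-1$, it is also the image of $(i,1)$.

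Let $\alpha\in B_S(G)$. The scalar matrix $i\in\mathrm{SL}_4(k')$ is a product of elementary matrices, so an affine line joins it to $1$. By $(*)$, the class $\alpha(g)-\alpha(1)$ vanishes in $\Br k'$, so it is killed by $2$. The $2$-primary part of $\Br\mathrm{SL}_1(D)$ comes from $\Br k$, because $\mathrm{SL}_{2,k_s}$ has only constant units, trivial Picard group and no $2$-torsion in its Brauer group. Hence $\alpha(g)=\alpha(1)$.

Let $v_1$ be a place of odd degree. The adelic point $x$ equal to $g$ at $v_1$ and to $1$ elsewhere thus lies in $G(\A)^{B_S(G)}$. Suppose that $x^S\in\ov{G(k)}$. As $\mathrm{PGL}_1(D)(k)$ is discrete in $\mathrm{PGL}_1(D)(\A^S)$, we have $x^S=\lim g_n$ with $g_n\in G'(k)$.

The coboundary $\delta:G'(k)\to k^*/k^{*2}$ sends $g$ to $-1$. For large $n$, the class $\delta(g_n)$ has even valuation outside $v_0$. There are finitely many such classes, so one of them occurs infinitely often. It is a square at every place other than $v_0$ and $v_1$, hence a square in $k$. But at $v_1$ it is the class of $-1$, which is not a square. This is a contradiction.
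\end{proof}

\section{Integral and rational points on homogeneous spaces}\label{s:int}

\begin{cor}
Let $X$ be a homogeneous space of a connected $k$-group $G$, with smooth connected geometric stabilizers.
\begin{enumerate}
\item[(a)] Let $S$ be finite, non-empty and satisfy \textup{(NC)}. Let $\mathcal X$ be a separated $\mathcal O_S$-scheme of finite type with generic fibre $X$. Then $\mathcal X(\mathcal O_S)\neq\emptyset$ if and only if $\prod_{v\in S}X(k_v)\times\prod_{v\notin S}\mathcal X(\mathcal O_v)$ contains a point orthogonal to $B_S(X)$.
\item[(b)] Let $\Sigma$ be a finite non-empty set of places. The closure of $X(k)$ in $\prod_{v\in\Sigma}X(k_v)$ is the projection of $X(\A)^{B_{\Omega\setminus\Sigma}(X)}$. In particular, $X(\A)^{\Bral X}\neq\emptyset$ implies $X(k)\ne\emptyset$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Theorem \ref{t:main}, since $\prod_{v\notin S}\mathcal X(\mathcal O_v)$ is open in $X(\A^S)$. For (b), take $S=\Omega\setminus\Sigma$. Hypothesis (NC) holds by (P2), because a semisimple group is quasi-split at almost all places.
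\end{proof}

\begin{thebibliography}{SGA3}
\small
\bibitem[BK]{BK} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).
\bibitem[Bo]{Bo} M. Borovoi, \emph{The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer}, J. reine angew. Math. 473 (1996).
\bibitem[BD]{BD} M. Borovoi, C. Demarche, \emph{Manin obstruction to strong approximation for homogeneous spaces}, Comment. Math. Helv. 88 (2013).
\bibitem[Br]{Br} M. Brion, \emph{Homogeneous varieties under split solvable algebraic groups}, Indag. Math. 32 (2021).
\bibitem[BT]{BT} F. Bruhat, J. Tits, \emph{Groupes alg\'ebriques sur un corps local III}, J. Fac. Sci. Univ. Tokyo 34 (1987).
\bibitem[CLX]{CLX} Y. Cao, Y. Liang, F. Xu, \emph{Arithmetic purity of strong approximation for homogeneous spaces}, arXiv:1701.07259.
\bibitem[Co]{Co} B. Conrad, \emph{Finiteness theorems for algebraic groups over function fields}, Compos. Math. 148 (2012).
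\bibitem[CGP]{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.
\bibitem[DB]{DB} S. DeBacker, \emph{Parameterizing conjugacy classes of maximal unramified tori via Bruhat--Tits theory}, Michigan Math. J. 54 (2006).
\bibitem[De]{De} C. Demarche, \emph{Le d\'efaut d'approximation forte dans les groupes lin\'eaires connexes}, Proc. London Math. Soc. 102 (2011).
\bibitem[DH]{DH} C. Demarche, D. Harari, \emph{Local-global principles for homogeneous spaces of reductive groups over global function fields}, arXiv:2107.08906.
\bibitem[\DJ1]{D1} A. \DJ onlagi\'c, \emph{Brauer--Manin obstructions for homogeneous spaces of commutative affine algebraic groups over global fields}, arXiv:2410.12127.
\bibitem[\DJ2]{D2} A. \DJ onlagi\'c, \emph{Separable pseudo-reductive bands with applications to rational points}, arXiv:2510.12973.
\bibitem[Gi]{Gi} P. Gille, \emph{Type des tores maximaux des groupes semi-simples}, J. Ramanujan Math. Soc. 19 (2004).
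\bibitem[HV]{HV} D. Harari, J. F. Voloch, \emph{Descent obstructions and Brauer--Manin obstruction in positive characteristic}, J. Inst. Math. Jussieu 12 (2013).
\bibitem[Ha]{Ha} G. Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III}, J. reine angew. Math. 274/275 (1975).
\bibitem[Ma]{Ma} H. Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'ENS 2 (1969).
\bibitem[Oe]{Oe} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984).
\bibitem[OS]{OS} O. Overkamp, T. Suzuki, \emph{Existence of global N\'eron models beyond semi-abelian varieties}, arXiv:2310.14567.
\bibitem[Pr]{Pr} G. Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. 105 (1977).
\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Tori in quasi-split groups}, J. Ramanujan Math. Soc. 19 (2004).
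\bibitem[R1]{R1} Z. Rosengarten, \emph{Tate duality in positive dimension over function fields}, Mem. Amer. Math. Soc. 290 (2023); arXiv:1805.00522.
\bibitem[R2]{R2} Z. Rosengarten, \emph{Tamagawa numbers and other invariants of pseudo-reductive groups over global function fields}, arXiv:1806.10723.
\bibitem[R3]{R3} Z. Rosengarten, \emph{Rigidity and unirational groups}, arXiv:2307.04649.
\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.
\bibitem[Sp]{Sp} T. A. Springer, \emph{Nonabelian $H^2$ in Galois cohomology}, Proc. Sympos. Pure Math. 9, AMS, 1966.
\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.
\end{thebibliography}

\end{document}
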